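# Sharp reconstruction theorems for categorial Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerhold, Lachs and Schürmann reconstruct a Lévy process from a comonoidal system when the time monoid is totally ordered and the tensor product preserves inductive limits. We remove the second hypothesis and replace the first by a necessary and sufficient condition: the monoid must be a tree with meets. In classical probability and on C\*-bialgebras we go further and prove reconstruction over any product of two totally ordered monoids. This fails for three factors. As a consequence, all group-valued convolution semigroups over a closed pointed convex cone come from Lévy processes if and only if the cone has dimension at most two.

## 1. Introduction

### Setting

Throughout, $\mathbb S$ is a left cancellative monoid with unit $e$. We write $s\le t$ if $t=sr$ for some $r$, and denote this unique $r$ by $s\backslash t$.

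A *tensor category* means a monoidal category $(\mathcal C,\boxtimes,E)$ whose unit $E$ is initial. We suppress the associativity and unit constraints. The unique morphism $E\to B$ is $1_B$. Tensor products of identities and morphisms $1_B$ are called *inclusions* and are written $\iota$. Morphisms $f_i:B_i\to B$, $1\le i\le n$, are *independent* if some morphism $B_1\boxtimes\dots\boxtimes B_n\to B$, an *independence morphism*, restricts to $f_i$ along the $i$-th inclusion. The category is *inductively complete* if it has all directed colimits.

A *comonoidal system* over $\mathbb S$ consists of objects $A_s$ with coassociative morphisms $\Delta_{s,t}:A_{st}\to A_s\boxtimes A_t$ and a counit $\delta:A_e\to E$. Following [GLS], a *Lévy process* for it is a family $j_{s,t}:A_{s\backslash t}\to B$, $s\le t$, such that:

- **(L1)** $j_{t,t}=1_B\circ\delta$.
- **(L2)** $j_{s_1,t_1},\dots,j_{s_n,t_n}$ are independent whenever $s_1\le t_1\le\dots\le s_n\le t_n$.
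- **(L3)** For $r\le s\le t$, we have $j_{r,t}=j_{r,s,t}\circ\Delta_{r\backslash s,s\backslash t}$ for some independence morphism $j_{r,s,t}$ of $j_{r,s},j_{s,t}$.

A Lévy process *with times in* $T\subset\mathbb S$ is defined by restricting all times to $T$.

### Previous results

The main theorem of [GLS, Section 4.6] is, to my knowledge, still the best general result:

> If $\mathbb S$ is cancellative and totally ordered, $\mathcal C$ is inductively complete, and $\boxtimes$ preserves inductive limits, then every comonoidal system has a Lévy process.

That paper also treats Ore monoids when the $\Delta_{s,t}$ and $\delta$ are already isomorphisms. The later C\*-algebraic constructions of Floricel and Ketelboeter [FK] also use totally ordered time.

For partially ordered time there are results in special settings. Pedersen and Sato [PS] study convolution semigroups on $\mathbb R^n$ indexed by a cone $K$. They construct a process if $K\cong\mathbb R_+^d$, if $n=1$, or if the semigroup is purely non-Gaussian. They give a counterexample for the cone of positive semidefinite matrices. In discrete time, finite-dimensional subproduct systems over $\mathbb N_0^2$ embed into product systems [Gu], whereas those over $\mathbb N_0^3$ need not [SSo]; see also [SSk].

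### New results

Call $\mathbb S$ a *meet-tree* if:

- **(T1)** $\le$ is antisymmetric;
- **(T2)** any two elements with a common upper bound are comparable;
- **(T3)** any two elements $s,t$ have a greatest lower bound $s\wedge t$.

Totally ordered monoids, free monoids and free products of copies of $\mathbb R_+$ are examples.

**Theorem A.** *The following are equivalent.*

*(a) $\mathbb S$ is a meet-tree.*

*(b) Every comonoidal system over $\mathbb S$ in every inductively complete tensor category has a Lévy process.*

*(c) The same holds in every symmetric, inductively complete tensor category whose tensor product preserves inductive limits.*

*Under (a), the process can be chosen with shifts $\theta_r:B\to B$ satisfying $\theta_e=\mathrm{id}$, $\theta_r\theta_{r'}=\theta_{rr'}$ and $\theta_rj_{s,t}=j_{rs,rt}$.*

Thus reconstruction over $\mathbb R_+^2$ needs a further property of the category. Say that $\mathcal C$ has *transfer* if for all $f:Z\to X$ and $g:Z\to Y$ there are an object $N$ and a morphism $u:Y\to X\boxtimes N$ with $ug=\iota f$. Call $\mathcal C$ *compact* if a diagram indexed by a poset has a cocone whenever all its restrictions to finite subposets do.

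We also use two concrete settings.

A *classical system* consists of standard Borel probability spaces $(\Omega_s,\mu_s)$ and measure-preserving maps $m_{s,t}:\Omega_s\times\Omega_t\to\Omega_{st}$. These are almost everywhere associative, and $\mu_e$ is a point mass that acts almost everywhere as a unit. A *classical Lévy process* for it consists of random variables $X_{s,t}$ with laws $\mu_{s\backslash t}$, independent as in (L2), with $X_{r,t}=m_{r\backslash s,s\backslash t}(X_{r,s},X_{s,t})$ almost surely. Convolution semigroups on Polish groups are classical systems. For them, $X_t=X_{e,t}$ is a process with increments $X_s^{-1}X_t=X_{s,t}$.

Let $\mathcal Q$ be the category of unital C\*-algebras with a state, with state-preserving unital \*-homomorphisms and the minimal tensor product. Let $(\mathsf B,\Delta,\delta)$ be a unital, counital C\*-bialgebra. States with $\varphi_{st}=(\varphi_s\otimes\varphi_t)\Delta$ and $\varphi_e=\delta$ give a comonoidal system $(\mathsf B,\varphi_s)$ in $\mathcal Q$. We call its Lévy processes *quantum*.

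**Theorem B.** *Let $\mathbb S=\mathbb S_1\times\mathbb S_2$, with both factors totally ordered.*

*(i) In a symmetric tensor category with transfer, every comonoidal system over $\mathbb S$ has a Lévy process with times in any given finite set. If the category is also compact, there is a Lévy process on all of $\mathbb S$.*

*(ii) Every classical system over $\mathbb S$ has a classical Lévy process.*

*(iii) Every convolution semigroup of states over $\mathbb S$ on a unital, counital C\*-bialgebra has a quantum Lévy process.*

No continuity in time is assumed. Uniqueness is not asserted, since the axioms do not prescribe joint laws at incomparable times.

**Theorem C.** *(i) On a group of order $32$ there is a convolution semigroup over $\mathbb N_0^3$ with neither a classical nor a quantum Lévy process.*

*(ii) Let $K$ be a closed convex cone that spans $\mathbb R^d$ and contains no line. Every convolution semigroup over $K$ on every Polish group has a classical Lévy process if and only if $d\le2$. For $d\ge3$ there is a weakly continuous counterexample on a nilpotent Lie group that does not depend on $K$.*

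In particular, the theorem of Pedersen and Sato for $\mathbb R_+^d$ extends to all Polish groups exactly when $d\le2$.

**Sources of the methods.** For totally ordered time, the limit in Section 3 is essentially the direct construction at the end of [GLS, Section 4.6]. Flipping corners of lattice paths, and the cube condition that arises in rank three, are familiar from product systems [FS, Gu, SSo]. Corner flipping is also used for stationary growth models [BCS]. The transfer property abstracts the transfer theorem of probability [Ka]. The contrast between two and three parameters parallels the dilation theorem of Andô and the counterexample of Parrott.

## 2. Words and chains

Let $w=(t_1,\dots,t_m)$ be a word over $\mathbb S$. The letter $e$ and the empty word are allowed. A *list* in $w$ is a possibly empty sequence $(k_1,\dots,k_p)$ of distinct positions of $w$. Its *value* is $t_{k_1}\cdots t_{k_p}$.

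Define a category $\mathcal W$ whose objects are words. A morphism $(s_1,\dots,s_n)\to w$ is a tuple $(L_1,\dots,L_n)$ of pairwise disjoint lists in $w$, where $L_i$ has value $s_i$. Composition is substitution of lists for positions. Concatenation of words makes $\mathcal W$ a strict symmetric tensor category, with the empty word as initial unit.

The one-letter words $(s)$ form the *tautological* comonoidal system. Its coproduct $(st)\to(s,t)$ is the list $(1,2)$, and its counit $(e)\to()$ is the empty list.

Let $\mathcal W_<$ be the tensor subcategory of those morphisms for which the concatenation $L_1\cdots L_n$ is increasing.

**Lemma 1.** *Every comonoidal system $A$ in $\mathcal C$ is the image of the tautological system under a functor $\hat A:\mathcal W_<\to\mathcal C$ that preserves tensor products and inclusions.*

*Proof.* Put $\hat A(s_1,\dots,s_n)=A_{s_1}\boxtimes\dots\boxtimes A_{s_n}$. For a word $w$ with product $|w|$, let $\Delta_w:A_{|w|}\to\hat A(w)$ be the iterated coproduct, with $\Delta_{()}=\delta$ and $\Delta_{(s)}=\mathrm{id}$. Coassociativity and the counit laws give the usual identity
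$$(\Delta_{w_1}\boxtimes\dots\boxtimes\Delta_{w_p})\,\Delta_{(|w_1|,\dots,|w_p|)}=\Delta_{w_1\cdots w_p}.\tag{1}$$
For $f=(L_1,\dots,L_n):v\to w$, define
$$\hat A(f)=\iota\circ(\Delta_{L_1}\boxtimes\dots\boxtimes\Delta_{L_n}).$$
Here a list stands for the word it spells, and $\iota$ inserts the positions not used by $f$.

Let $g=(M_1,\dots,M_m):w\to w'$. In $\hat A(g)\hat A(f)$, a position $k$ not used by $f$ contributes $\Delta_{M_k}\circ1$. This equals $1$ because $E$ is initial, so it is absorbed into the final inclusion. By (1), the positions in $L_i$ together contribute the iterated coproduct along the substituted list. Hence $\hat A(g)\hat A(f)=\hat A(gf)$. The remaining assertions follow directly from the definition. ∎

Assume (T1). A *chain* will mean a finite nonempty set $c=\{t_0<\dots<t_n\}$. Put
$$w(c)=(t_0\backslash t_1,\dots,t_{n-1}\backslash t_n),$$
and name its positions $t_1,\dots,t_n$. For $s\le t$ in $c$, let $(s,t]_c$ list the elements $x\in c$ with $s<x\le t$ in increasing order. Its value is $s\backslash t$.

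For $c\subset c'$, the lists $(t_{i-1},t_i]_{c'}$ form a morphism $w(c)\to w(c')$ in $\mathcal W_<$. Applying $\hat A$ gives the *chain diagram* $A_{c,c'}:A_c\to A_{c'}$.

**Lemma 2.** *A cocone $(J_c:A_c\to B)$ over the chains in $T$ gives a Lévy process with times in $T$.*

*Proof.* Given $s_1\le t_1\le\dots\le s_n\le t_n$ in $T$, choose a chain $c\subset T$ containing them, and form
$$J_c\circ\hat A\big((s_1,t_1]_c,\dots,(s_n,t_n]_c\big).\tag{2}$$
Comparison with the smallest such chain shows that (2) does not depend on $c$. Define $j_{s,t}$ by the case $n=1$. The empty list gives (L1). Precomposing with an inclusion selects one list, so (2) is an independence morphism and (L2) holds. Precomposing with a coproduct concatenates two lists, which gives (L3). ∎

## 3. Meet-trees suffice

Let $\mathbb S$ be a meet-tree. The chains need not form a directed set, so we take a limit over finite subtrees instead. Since $\boxtimes$ need not be symmetric, their edges must be ordered consistently. We use a depth-first order.

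**Lemma 3.** *There is a strict linear order $\prec$ on $\mathbb S$ that extends $<$, is invariant under left multiplication, and has the following property: if $x,y$ are incomparable, $x\wedge y<x'\le x$ and $x\wedge y<y'\le y$, then $x\prec y$ implies $x'\prec y'$.*

*Proof.* Both $x\wedge y$ and $y\wedge z$ lie below $y$. By (T2), one of them equals $x\wedge y\wedge z$. Hence, for fixed $m$, the relation $x\wedge y>m$ is an equivalence relation on $\{x:x>m\}$. Call its classes, together with $\{m\}$, the *branches at $m$*. Two distinct elements of $m\mathbb S$ lie in different branches exactly when their meet is $m$.

Left multiplication by $m$ is an order isomorphism $\mathbb S\to m\mathbb S$. It preserves meets because $mx\wedge my\ge m$. So it maps the branches at $e$ bijectively to those at $m$. Choose a linear order on the branches at $e$, with $\{e\}$ first, and transport it to every $m$.

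For $x\ne y$, declare $x\prec y$ if the branch of $x$ at $x\wedge y$ precedes that of $y$. Exactly one of $x\prec y$ and $y\prec x$ holds. The relation extends $<$ and is left invariant.

For transitivity, take distinct $x,y,z$ and put $m=x\wedge y\wedge z$. By the first paragraph they do not all lie in one branch at $m$. If they lie in three branches, they are ordered as these branches are. If exactly two share a branch, the third precedes both or follows both. So there is no cycle of length three.

Finally, $x'$ and $y'$ lie in the same branches at $x\wedge y$ as $x$ and $y$, respectively. This gives the last property. ∎

*Proof of Theorem A, (a)⇒(b).* Let $\mathcal F$ be the set of finite nonempty subsets of $\mathbb S$ closed under meets. It contains all chains. It is directed under inclusion, since the meet-closure of a finite set is finite.

Let $F\in\mathcal F$. By (T2), each $x\in F\setminus\{\min F\}$ has a *parent* $x^-$, the largest element of $F$ strictly below $x$. Let $w(F)$ be the word with letters $x^-\backslash x$, whose positions $x$ are arranged according to $\prec$. For chains this agrees with Section 2.

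For $s\le t$ in $F$, the set $\{x\in F:s<x\le t\}$ is totally ordered by (T2). List it increasingly as $(s,t]_F$. The parent of the first entry is $s$, and the parent of each later entry is the preceding one. So this list has value $s\backslash t$.

For $F\subset F'$ put
$$\phi_{F,F'}=\big((x^-,x]_{F'}\big)_{x\in F\setminus\{\min F\}},$$
with parents taken in $F$. We claim that this is a morphism $w(F)\to w(F')$ in $\mathcal W_<$. Each list is increasing and has the correct value. It remains to show that
$$x\prec y,\quad x^-<x'\le x,\quad y^-<y'\le y\quad\Longrightarrow\quad x'\prec y'.$$
If $x<y$, then $x'\le x\le y^-<y'$. Otherwise $x$ and $y$ are incomparable. Since $x\wedge y\in F$, we then have $x\wedge y\le x^-$ and $x\wedge y\le y^-$, and Lemma 3 applies. This proves the claim.

Substitution along $\phi_{F,F'}$ turns $(s,t]_F$ into $(s,t]_{F'}$. Therefore $\phi_{F',F''}\phi_{F,F'}=\phi_{F,F''}$, and clearly $\phi_{F,F}=\mathrm{id}$. By Lemma 1, the objects $\hat A(w(F))$ form an inductive system. Let $(B,(J_F))$ be its limit. Restricting the $J_F$ to chains gives a cocone, and Lemma 2 gives a Lévy process.

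Left invariance of meets and of $\prec$ gives $w(rF)=w(F)$ and $\phi_{rF,rF'}=\phi_{F,F'}$. So there is a unique $\theta_r:B\to B$ with $\theta_rJ_F=J_{rF}$ for all $F$. Uniqueness gives $\theta_e=\mathrm{id}$ and $\theta_r\theta_{r'}=\theta_{rr'}$, and (2) gives $\theta_rj_{s,t}=j_{rs,rt}$. ∎

## 4. Meet-trees are necessary

The implication (b)⇒(c) is trivial. For (c)⇒(a) we use the ind-completion $\mathcal C=\operatorname{Ind}(\mathcal W)$ and its standard properties [KS, Chapter 6], [AR, Chapter 1]:

- It is inductively complete and contains $\mathcal W$ as a full subcategory.
- Every object is a directed colimit $B=\varinjlim w_i$ of words, and $\mathcal C(v,B)=\varinjlim\mathcal W(v,w_i)$ for each word $v$.
- The construction $\operatorname{Ind}$ is functorial and commutes with finite products. Consequently the symmetric monoidal structure extends to $\mathcal C$ and preserves inductive limits.

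The formula for $\mathcal C(v,B)$ shows that the empty word is still initial. So (c) applies to $\mathcal C$.

*Proof of (c)⇒(a).* Take a Lévy process for the tautological system, with target $B=\varinjlim w_i$. For each $s\le t$, choose a representative of $j_{s,t}$ at some stage and push it forward. For all large $i$, this gives a list $L_i(s,t)$ in $w_i$ with value $s\backslash t$.

The morphism $j_{r,s,t}$ is likewise represented by a pair of lists. Equalities in a directed colimit of sets hold at some stage. So, for fixed $r\le s\le t$, (L1) and (L3) give
$$L_i(t,t)=(),\qquad L_i(r,t)=L_i(r,s)\,L_i(s,t)\qquad\text{for all large }i.\tag{3}$$

*(T1).* If $s\le t\le s$, then $L_i(s,t)L_i(t,s)$ is eventually empty. Hence $s\backslash t=e$ and $s=t$.

*(T2).* If $s,t\le u$, then $L_i(e,s)$ and $L_i(e,t)$ are eventually prefixes of $L_i(e,u)$. One is then a prefix of the other. Taking values gives $s\le t$ or $t\le s$.

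*(T3).* By (T1), a product equals $e$ only if all its factors do. Let $R_i(t)$ be $L_i(e,t)$ with all positions carrying the letter $e$ deleted. It still has value $t$.

Under a morphism $w_i\to w_k$, a position carrying $e$ is replaced only by positions carrying $e$. Every other position is replaced by a list with at least one letter different from $e$. Thus $R_k(t)$ arises from $R_i(t)$ by a substitution, independent of $t$, that replaces distinct positions by disjoint *nonempty* lists. Such a substitution preserves longest common prefixes.

Fix $s,t$. It follows that the longest common prefix of $R_i(s)$ and $R_i(t)$ has the same value $m$ for all large $i$. Clearly $m\le s,t$. If $r\le s,t$, then by (3) the list $R_k(r)$ is a prefix of both $R_k(s)$ and $R_k(t)$ for large $k$. Hence $r\le m$, and $m=s\wedge t$. ∎

**Examples.**

1. Functions $[0,\ell)\to Z$, with $0\le\ell<\infty$ and $Z$ any set, form a meet-tree under concatenation. The meet of two functions is their restriction to the longest interval $[0,\ell)$ on which both are defined and agree. The same holds for right-continuous step functions, which form the free product of $Z$ copies of $\mathbb R_+$.

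2. Functions $(0,\ell]\to\{0,1\}$ satisfy (T1) and (T2), but not (T3). Indeed, two functions on $(0,1]$ that differ only at $1$ have no greatest common prefix. Any two factorizations of an element have a common refinement, so this is a cuf-monoid in the sense of [GLS]. Thus their hypothesis for the first inductive limit does not guarantee a Lévy process.

3. If any two elements have a common upper bound, as in every commutative monoid, then a meet-tree is totally ordered. Within this class, the order hypothesis of [GLS] is therefore necessary.

## 5. Two parameters

Let $\mathbb S=\mathbb S_1\times\mathbb S_2$ as in Theorem B. A *grid* is a product $\Lambda=\Lambda_1\times\Lambda_2$ of finite nonempty sets. Every finite set of times lies in a grid.

A *path* is a maximal chain in $\Lambda$. Let $\gamma_0$ be the path that takes all its horizontal steps first. Each cell $q$ of the grid has a horizontal increment $h\in\mathbb S_1\times\{e\}$ and a vertical increment $v\in\{e\}\times\mathbb S_2$, and $hv=vh$. A *flip* $\gamma\to\gamma'$ at $q$ replaces the consecutive steps $h,v$ around $q$ by $v,h$. It adds $q$ to the set $D(\gamma)$ of cells between $\gamma_0$ and $\gamma$.

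**Lemma 4.** *Suppose morphisms $J_\gamma:A_\gamma\to B$ are given for all paths and satisfy, for every flip,*
$$J_\gamma A_{c,\gamma}=J_{\gamma'}A_{c,\gamma'},\qquad c=\gamma\cap\gamma'.\tag{4}$$
*Then they extend to a cocone over all chains in $\Lambda$.*

*Proof.* Let $c$ be any chain. Consider the rectangles between consecutive points of $c\cup\{\min\Lambda,\max\Lambda\}$. In each of them, any two arrangements of the horizontal and vertical steps are related by adjacent transpositions. So any two paths containing $c$ are connected by flips and inverse flips through paths containing $c$. By (4), $J_c:=J_\gamma A_{c,\gamma}$ does not depend on the path $\gamma\supset c$. These morphisms form a cocone. ∎

The next lemma holds in any symmetric monoidal category, whether or not its unit is initial. Take an object $Y_s$ for each increment $s$ of a step, and let $Y_\gamma$ be their tensor product along $\gamma$. Suppose that for each cell we have a morphism
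$$u_q:Y_v\boxtimes Y_h\to Y_h\boxtimes Y_v\boxtimes N_q.$$
For a flip at $q$, let $\tilde u_q:Y_{\gamma'}\to Y_\gamma\boxtimes N_q$ apply $u_q$ to the two relevant factors and then move $N_q$ to the right. Write $N_D$ for the tensor product of the $N_q$ with $q\in D$, identifying different orderings by the symmetry.

**Lemma 5.** *There are morphisms $U_\gamma:Y_\gamma\to Y_{\gamma_0}\boxtimes N_{D(\gamma)}$ with $U_{\gamma_0}=\mathrm{id}$ and, for every flip,*
$$U_{\gamma'}=(U_\gamma\boxtimes\mathrm{id}_{N_q})\,\tilde u_q.\tag{5}$$

*Proof.* Use induction on $|D(\gamma')|$. A path $\gamma'\neq\gamma_0$ has a vertical step followed by a horizontal one, so it results from a flip. We must show that the right side of (5) does not depend on which flip is used.

Suppose flips at $q\ne q'$ both end at $\gamma'$. They involve disjoint pairs of steps, because two occurrences of the pattern "vertical, horizontal" cannot overlap. Undoing both, in either order, gives the same path $\gamma''$. By the induction hypothesis and naturality of the symmetry, both candidates for $U_{\gamma'}$ equal the following composite: apply $u_q$ and $u_{q'}$ to their disjoint pairs of factors, move $N_q$ and $N_{q'}$ to the right, and apply $U_{\gamma''}\boxtimes\mathrm{id}$. ∎

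*Proof of Theorem B(i).* Fix a grid and put $Y_s=A_s$. For each cell, transfer provides $N_q$ and $u_q$ with
$$u_q\Delta_{v,h}=\Delta_{h,v}\boxtimes1_{N_q}.$$
Let $B$ be the tensor product of $A_{\gamma_0}$ and all the $N_q$. Put $J_\gamma=\iota U_\gamma:A_\gamma\to B$.

For a flip with $c=\gamma\cap\gamma'$, we have
$$A_{c,\gamma}=\mathrm{id}\boxtimes\Delta_{h,v}\boxtimes\mathrm{id},\qquad A_{c,\gamma'}=\mathrm{id}\boxtimes\Delta_{v,h}\boxtimes\mathrm{id}.$$
So (5) gives $U_{\gamma'}A_{c,\gamma'}=(U_\gamma A_{c,\gamma})\boxtimes1_{N_q}$, which implies (4). Lemmas 4 and 2 give a process with times in the grid.

Any finitely many chains lie in one grid. So if $\mathcal C$ is compact, the whole chain diagram has a cocone, and Lemma 2 applies with $T=\mathbb S$. ∎

For example, (i) applies to vector spaces with injections and to Hilbert spaces with isometries, both under $\oplus$. For transfer, take $N$ to be a complement (orthogonal in the Hilbert case) of $g(Z)$ in $Y$. Compactness follows by taking ultraproducts of the finite cocones.

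*Proof of Theorem B(ii).* Consider standard Borel probability spaces and measure-preserving Borel maps, modulo equality almost everywhere. The opposite category is a symmetric tensor category under the product of probability spaces. Its comonoidal systems are the classical systems.

It has transfer. Given measure-preserving maps $f:X\to Z$ and $g:Y\to Z$, disintegrate the measure on $Y$ over $g$ into probability measures $\nu_z$. There is a Borel map $k:Z\times[0,1]\to Y$ such that $k(z,\cdot)$ sends Lebesgue measure to $\nu_z$ [Ka, Lemma 3.22]. Then $u(x,\omega)=k(f(x),\omega)$ preserves measure, and $g(u(x,\omega))=f(x)$ almost everywhere.

By (i), each grid $\Lambda$ carries a classical Lévy process $X^\Lambda$. Choose compatible Polish topologies on the $\Omega_s$. Choose an ultrafilter on the set of grids that contains every tail $\{\Lambda:\Lambda\supset\Lambda_0\}$.

Let $I$ be a finite set of pairs $s\le t$. For large $\Lambda$, let $P_I^\Lambda$ be the law of $(X^\Lambda_{s,t})_{(s,t)\in I}$. These laws have fixed one-dimensional marginals, so they are tight. By Prokhorov's theorem they converge weakly along the ultrafilter to a law $P_I$. Coordinate projections are continuous, so the $P_I$ are consistent. Kolmogorov's theorem gives random variables $X_{s,t}$ with these laws.

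Suppose all endpoints occurring in $I$ lie in one chain. Then $P_I^\Lambda$ does not depend on $\Lambda$, because the variables are prescribed functions of the independent consecutive increments of that chain. So $P_I$ equals this common law. Each instance of the axioms is a property of one such law, and therefore holds for $X$. ∎

For a weakly continuous convolution semigroup over $\mathbb R_+^2$ on a Polish group, this process is continuous in probability. Indeed, $X_s^{-1}X_t=X_{s\wedge t,s}^{-1}X_{s\wedge t,t}$, and both factors tend to the identity in probability as $t\to s$.

*Proof of Theorem B(iii).* Fix a grid whose paths have $n$ steps. Let $(\rho,\mathcal K)$ be the direct sum of the GNS representations of the $\varphi_s$, with unit vectors $\xi_s$ representing these states. Put
$$Y=\mathcal K\oplus\mathcal K,\qquad\pi=\rho\oplus\rho,\qquad\eta_s=\xi_s\oplus0.$$

Consider a cell $q$. In the representation $\sigma=(\rho\otimes\rho)\Delta$, the vectors $\xi_v\otimes\xi_h$ and $\xi_h\otimes\xi_v$ both represent $\varphi_{hv}$. By uniqueness of the GNS representation, there is a partial isometry $z\in\sigma(\mathsf B)'$ between their cyclic subspaces that maps the first vector to the second. On $Y\otimes Y=(\mathcal K\otimes\mathcal K)^{\oplus4}$, form Halmos' unitary dilation
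$$u_q=\begin{pmatrix}z&1-zz^*\\1-z^*z&z^*\end{pmatrix}\oplus1\oplus1.$$
It commutes with $(\pi\otimes\pi)\Delta(\mathsf B)$ and maps $\eta_v\otimes\eta_h$ to $\eta_h\otimes\eta_v$.

Apply Lemma 5 to Hilbert spaces and unitaries under $\otimes$, with $Y_s=Y$ and $N_q=\mathbb C$. We obtain unitaries $U_\gamma$ on $Y^{\otimes n}$. They satisfy $U_\gamma\eta_\gamma=\eta_{\gamma_0}$, where $\eta_\gamma$ is the tensor product of the $\eta_s$ along $\gamma$. Hence
$$J_\gamma(x)=U_\gamma\,\pi^{\otimes n}(x)\,U_\gamma^*$$
is a morphism in $\mathcal Q$ from $A_\gamma$ to $B(Y^{\otimes n})$, equipped with the vector state of $\eta_{\gamma_0}$.

For a flip, $A_{c,\gamma}$ and $A_{c,\gamma'}$ are the same homomorphism $\mathrm{id}\otimes\Delta\otimes\mathrm{id}$. Its range, represented by $\pi^{\otimes n}$, commutes with $\tilde u_q$. So (5) implies (4), and Lemma 4 gives a cocone $(J_c^\Lambda:A_c\to B^\Lambda)$ for every grid.

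Take the ultrafilter used in (ii). Let $B$ be the bounded product of the $B^\Lambda$, modulo the families whose norms tend to zero along the ultrafilter. Equip it with the limit state. Put $J_c(x)=[(J_c^\Lambda(x))_\Lambda]$, using the entry $0$ when $c\not\subset\Lambda$. These are morphisms in $\mathcal Q$ and form a cocone over all chains. Lemma 2 completes the proof. ∎

## 6. Three parameters

### A group of order 32

Let $V=\mathbb F_2^2$, and define automorphisms $\alpha(x_1,x_2)=(x_2,x_1)$ and $\beta(x_1,x_2)=(x_1,x_1+x_2)$. They satisfy
$$\alpha\beta+\beta\alpha=\mathrm{id}.\tag{6}$$
Let $G=(V\oplus V)\rtimes\langle\tau\rangle$, where $\tau$ has order two and exchanges the summands. Put
$$a(x)=(x,0),\qquad b(y)=(y,\alpha y)\tau,\qquad c(z)=(z,\beta z)\tau.$$
Let $\nu_1,\nu_2,\nu_3$ be the uniform measures on $S_1=a(V)$, $S_2=b(V)$ and $S_3=c(V)$. Direct multiplication gives
$$\begin{aligned}a(x)b(y)&=(x+y,\alpha y)\tau=b(x+y)\,a(\alpha x),\\ a(x)c(z)&=(x+z,\beta z)\tau=c(x+z)\,a(\beta x).\end{aligned}\tag{7}$$
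Thus, for $i=2,3$, multiplication is injective on $S_1\times S_i$ and on $S_i\times S_1$, with the same image. In particular $\nu_1$ commutes with $\nu_2$ and $\nu_3$. Moreover,
$$\begin{aligned}a(x)b(y)=b(y')a(x')&\ \Longrightarrow\ x'=\alpha x,\\ a(x)c(z)=c(z')a(x')&\ \Longrightarrow\ x'=\beta x.\end{aligned}\tag{8}$$

Next,
$$b(y)c(z)=(y+\beta z,\ \alpha y+z),\qquad c(z)b(y)=(\alpha y+z,\ y+\beta z).$$
Both are linear bijections of $V\oplus V$, since $\mathrm{id}+\alpha\beta=\beta\alpha$ is invertible. Hence $\nu_2$ and $\nu_3$ commute too. Therefore
$$\nu^n=\nu_1^{*n_1}*\nu_2^{*n_2}*\nu_3^{*n_3},\qquad n\in\mathbb N_0^3,$$
is a convolution semigroup. Write $\mathbf e_1,\mathbf e_2,\mathbf e_3$ for the standard basis vectors.

*Proof of Theorem C(i).* A classical process gives a quantum process on $C(G)$ with values in $L^\infty$. So it suffices to exclude a quantum process $j$.

Work in the GNS representation of its target, with cyclic vector $\Omega$. For $p\in\mathbb N_0^3$ and $x\in V$, put
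$$\zeta_p(x)=j_{p,p+\mathbf e_1}(\chi_{\{a(x)\}})\,\Omega,$$
where $\chi$ denotes an indicator function. For fixed $p$, these four vectors are orthogonal and have norm $1/2$.

By (7), the set $Z=a(x)S_2$ equals $S_2\,a(\alpha x)$. The function $\Delta\chi_Z$ agrees with $\chi_{\{a(x)\}}\otimes1$ on $S_1\times S_2$, and with $1\otimes\chi_{\{a(\alpha x)\}}$ on $S_2\times S_1$. Independence morphisms are state-preserving \*-homomorphisms, so functions that agree almost everywhere give the same vector when applied to $\Omega$. Using (L3) along both routes around a square, we obtain
$$\zeta_p(x)=j_{p,p+\mathbf e_1+\mathbf e_2}(\chi_Z)\,\Omega=\zeta_{p+\mathbf e_2}(\alpha x).$$
In the same way, $\zeta_p(x)=\zeta_{p+\mathbf e_3}(\beta x)$. Consequently
$$\zeta_{\mathbf e_2+\mathbf e_3}(\beta\alpha x)=\zeta_0(x)=\zeta_{\mathbf e_2+\mathbf e_3}(\alpha\beta x).$$
For $x\neq0$, (6) gives $\beta\alpha x\ne\alpha\beta x$. This contradicts orthogonality. ∎

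### Arbitrary cones

We now let the three measures act at Poisson times, and record those times in the group. This makes the obstruction persist on arbitrarily narrow cones.

*Proof of Theorem C(ii).* If $d\le2$, then $K\cong\mathbb R_+^d$ and Theorem B(ii) applies, with trivial factors if necessary. Suppose $d\ge3$.

**Step 1: the semigroup.** Let $H$ be the real Heisenberg group, with product
$$(n,p,t)(n',p',t')=(n+n',\ p+p'+tn',\ t+t').$$
The group $\Gamma=G\times H^3$ is a nilpotent Lie group.

For $t\in\mathbb R_+^3$, take independent unit-rate Poisson processes on the intervals $(0,t_i)$. Let $N_i$ be the number of points of the $i$-th process and $P_i$ the sum of their positions. Conditionally on these processes, let $g\in G$ have law $\nu^{(N_1,N_2,N_3)}$. Let $\mu_t$ be the law of
$$\big(g,(N_i,P_i,t_i)_{i=1,2,3}\big)\in\Gamma.$$
Multiplication in $H$ corresponds to concatenating point configurations, and the $\nu_i$ commute. Hence $\mu_s*\mu_t=\mu_{s+t}$. This semigroup is weakly continuous.

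**Step 2: reduction to $\mathbb R^3$.** The dual cone of $K$ has nonempty interior. So there is a surjective linear map $\ell:\mathbb R^d\to\mathbb R^3$ with $\ell(K)\subset\mathbb R_+^3$. Fix an interior point $k$ of $K$, and rescale the coordinates of $\ell$ so that $\ell(k)=\mathbf 1=(1,1,1)$. We claim that $(\mu_{\ell(t)})_{t\in K}$ has no Lévy process.

Choose a linear right inverse $\sigma$ of $\ell$ with $\sigma(\mathbf 1)=k$. Then $C=\sigma^{-1}(K)$ is a convex subcone of $\mathbb R_+^3$ with $\mathbf 1$ in its interior. A process over $K$ would restrict to a process $X$ for $(\mu_t)_{t\in C}$. Suppose that $X$ exists.

From now on, $s\le t$ means $t-s\in C$, and $s\ll t$ means $t-s\in\operatorname{int}C$. Denote the components of $X_{s,t}$ by $g(s,t)$, $N_i(s,t)$ and $P_i(s,t)$, and put $N=(N_1,N_2,N_3)$.

**Step 3: an outcome with three walls.** Let $Q=\{s\in\mathbb Q^3:0\le s\le\mathbf 1\}$. Outside one null set, the following hold for all ordered times in $Q$:

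- $X_{r,t}=X_{r,s}X_{s,t}$, and the time coordinates of $X_{s,t}$ are $t_i-s_i$;
- $N_i(s,t)\in\mathbb N_0$;
- $P_i(s,t)=0$ if $N_i(s,t)=0$, and $0<P_i(s,t)<t_i-s_i$ if $N_i(s,t)=1$;
- $g(s,t)=1_G$ if $N(s,t)=0$, and $g(s,t)\in S_i$ if $N(s,t)=\mathbf e_i$.

Choose a rational $\varepsilon>0$ such that the open cube $O=(\frac12-2\varepsilon,\frac12+2\varepsilon)^3$ lies in $\{x:0\ll x\ll\mathbf 1\}$. Put
$$s_0=(\tfrac12-\varepsilon)\mathbf 1,\qquad t_0=\tfrac12\mathbf 1,\qquad u_0=(\tfrac12+\varepsilon)\mathbf 1.$$
By independence of increments, with positive probability
$$N(0,s_0)=N(u_0,\mathbf 1)=0,\quad N(s_0,t_0)=\mathbf e_1,\quad N(t_0,u_0)=\mathbf e_2+\mathbf e_3,\quad g(s_0,t_0)\ne1_G.$$
Fix such an outcome outside the null set. Put $p_i=P_i(0,\mathbf 1)$.

For $s\le t$ in $Q$, exactly one factor of $X_{0,\mathbf 1}=X_{0,s}X_{s,t}X_{t,\mathbf 1}$ has $N_i=1$. By the multiplication in $H$, the number $p_i$ lies in $(0,s_i)$, $(s_i,t_i)$ or $(t_i,1)$, according to which factor this is. Thus $N_i(s,t)=1$ if $s_i<p_i<t_i$, and $N_i(s,t)=0$ otherwise.

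Call the plane $\{x_i=p_i\}$ *wall $i$*, and say that $(s,t)$ *crosses* it if $s_i<p_i<t_i$. Our choice of outcome gives $p\in O$ and $p_1<\frac12<p_2,p_3$.

**Step 4: labels on wall 1.** A *bracket* of $x\in O$ is a pair $s\ll x\ll t$ in $Q\cap O$ that crosses only walls containing $x$. It crosses all of those walls, because $\operatorname{int}C\subset(0,\infty)^3$. Brackets exist arbitrarily close to $x$.

If $x$ lies on wall 1 and on no other wall, define $\lambda(x)\in V$ by
$$g(s,t)=a(\lambda(x)),$$
where $(s,t)$ is a bracket of $x$. This does not depend on the bracket. Indeed, any two brackets enclose a common smaller one. For nested brackets $s\le s'\le t'\le t$, the pairs $(s,s')$ and $(t',t)$ cross no wall, so $g(s,t)=g(s',t')$.

A bracket of $x$ is also a bracket of all nearby points of wall 1. So $\lambda$ is locally constant. It is therefore constant on each of the four convex quadrants into which walls 2 and 3 divide $O\cap\{x_1=p_1\}$. Denote these values by $\lambda_{--},\lambda_{+-},\lambda_{-+},\lambda_{++}$, according to the signs of $x_2-p_2$ and $x_3-p_3$.

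The pair $(s_0,t_0)$ is a bracket of $p_1\mathbf 1$, and $g(s_0,t_0)\ne1_G$. Hence $\lambda_{--}\ne0$.

**Step 5: the contradiction.** Fix a sign $\kappa$. Take $x\in O$ on walls 1 and 2, with $x_3-p_3$ nonzero of sign $\kappa$, and take a bracket $(s,t)$ of $x$. Choose rational points $m,m'$ near $x$ with $s\ll m,m'\ll t$ and
$$m_1>p_1,\quad m_2<p_2,\qquad m'_1<p_1,\quad m'_2>p_2.$$

The pairs $(m,t)$ and $(s,m')$ cross only wall 2. The pairs $(s,m)$ and $(m',t)$ cross only wall 1. Each of the latter is a bracket of the point where its line segment meets wall 1. These two points lie in the quadrants $(-,\kappa)$ and $(+,\kappa)$, respectively.

The identity $g(s,m)g(m,t)=g(s,m')g(m',t)$ therefore reads
$$a(\lambda_{-\kappa})\,b(y)=b(y')\,a(\lambda_{+\kappa})$$
for some $y,y'\in V$. By (8), $\lambda_{+\kappa}=\alpha\lambda_{-\kappa}$. The same argument for walls 1 and 3 gives $\lambda_{\kappa+}=\beta\lambda_{\kappa-}$. Thus
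$$\alpha\beta\lambda_{--}=\lambda_{++}=\beta\alpha\lambda_{--}.$$
By (6), $\lambda_{--}=0$, contradicting Step 4. ∎
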